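\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ev}{ev}

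\title{Optimal Projective Approximation of Ricci-Flat\\
and Other Real-Analytic K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a K\"ahler metric on a compact polarized manifold can
be approximated by projectively induced metrics.  Let $E_k$ be the least
error in degree $k$.  We prove that $E_k$ decays exponentially if and only
if the metric is real analytic, and that it cannot decay faster than
exponentially unless it vanishes for all large $k$.  In particular, the
optimal rate for every polarized Calabi--Yau metric is exponential, as
Headrick and Nassar observed numerically.  For a K\"ahler--Einstein metric
with nonzero Einstein constant and no projectively induced multiple, we
obtain $\ee^{-Ck}\leq E_k\leq\ee^{-ck}$ in every large degree.  For a
Ricci-flat metric the same bounds hold outside a set of degrees of
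arbitrarily small density, and $E_k\geq\ee^{-Ck\log k}$ for all $k\geq2$.
The main step shows that sufficiently accurate approximations in pairs of
coprime degrees force the exponential of the polarized potential to extend
to a global holomorphic section.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A holomorphic immersion into complex projective space pulls the form
\begin{equation*}
 \FS=\ddb\log\Bigl(1+\sum_j|Z_j|^2\Bigr)
\end{equation*}
back to a K\"ahler metric, which is then called \emph{projectively induced}.
Hulin proved that a Ricci-flat metric on a compact manifold never has this
form \cite{Hulin}.  The corresponding local question was raised by Loi,
Salis and Zuddas \cite{LSZ}, and Huang has recently proved a rigidity theorem
for it in the case of radial bundle metrics \cite{Huang}.  In the other
direction, Tian showed that every polarized K\"ahler metric on a compact
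manifold is a limit of rescaled projectively induced metrics \cite{Tian90}.
This leaves a quantitative question: how close to a Ricci-flat metric can a
projectively induced metric of a given degree be?

The quintic threefold is the standard test case.  Its Ricci-flat metric is
computed in practice from the forms $k^{-1}\ddb\log\sum_j|F_j|^2$, where the
$F_j$ are homogeneous polynomials of degree $k$.  Donaldson proved that the
error can be made smaller than any power of $1/k$ \cite{Donaldson}.  Headrick
and Nassar optimized the polynomials numerically and found exponential decay
in $k$ \cite{HN}.  We prove that exponential decay does hold, and that no
choice of polynomials gives a faster rate.  Both statements follow from a
theorem about all polarized K\"ahler metrics.

\subsection{Main Result and Applications}

Let $X$ be a compact connected complex manifold of dimension $n\geq1$, let
$L\to X$ be an ample line bundle, and let $\omega\in2\pi c_1(L)$ be a smooth
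K\"ahler form.  A holomorphic map $f:X\to\CP^N$, with $N$ arbitrary, has
\emph{degree $k$} if $f^*\cO(1)\simeq L^k$.  The error of best projective
approximation is
\begin{equation*}
 E_k=\inf\bigl\{\|k^{-1}f^*\FS-\omega\|_{C^0(X,\omega)}:
 f\text{ has degree }k\bigr\}.
\end{equation*}

Our main result says that exponential decay of $E_k$ characterizes real
analyticity, and that no rate lies between exponential decay and exactness.

\begin{theorem}[Optimal Rate of Projective Approximation]
\label{thm:main}
Let $(X,L,\omega)$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The form $\omega$ is real analytic if and only if there is $c>0$ such
that $E_k\leq\ee^{-ck}$ for all large $k$.  In that case there are $c>0$ and
embeddings $f_k$, given by bases of $H^0(X,L^k)$, such that
$\|k^{-1}f_k^*\FS-\omega\|_{C^r}=O(\ee^{-ck})$ for every $r$.
\item If $\omega$ is real analytic, then either $k\omega$ is induced by an
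immersion of degree $k$ for every large $k$, or there is $C>0$ such that
\begin{equation}\label{eq:coprime}
 \max\{E_k,E_l\}\geq\ee^{-C\max\{k,l\}}
 \qquad\text{for all coprime }k,l\geq1.
\end{equation}
\end{enumerate}
In particular, if $E_k^{1/k}\to0$, then $E_k=0$ for all large $k$.
\end{theorem}

The proof is completed in Section~\ref{sec:rate}.  For a general
real-analytic metric, both degrees in \eqref{eq:coprime} are needed
(Example~\ref{ex:liouville}).  The Einstein equation gives bounds in each
single degree.

\begin{theorem}[K\"ahler--Einstein Metrics]
\label{thm:ke}
Suppose that $\Ric(\omega)=\lambda\omega$.  Then $E_k\leq\ee^{-ck}$ for some
$c>0$ and all large $k$.  Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\lambda<0$, or if $\lambda>0$ and no positive multiple of $\omega$
is projectively induced, then there is $C>0$ such that
$E_k\geq\ee^{-Ck}$ for every $k\geq1$.
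\item If $\lambda=0$, then there is $C>0$ such that
$E_k\geq\ee^{-Ck\log k}$ for every $k\geq2$.  For each $j\geq2$ there is also
$C_j>0$ such that $E_k\geq\ee^{-C_jk}$, with at most one exception among any
$j$ consecutive degrees.
\end{enumerate}
\end{theorem}

Thus every polarized Calabi--Yau metric satisfies
\begin{equation*}
 0<\limsup_{k\to\infty}E_k^{1/k}<1.
\end{equation*}
The same bounds hold for the Monge--Amp\`ere energy minimized by Headrick and
Nassar (Corollary~\ref{cor:energy}).  On an abelian variety the exponent can
be computed exactly (Example~\ref{ex:abelian}).  For $\lambda>0$, the
hypothesis of part~(i) is conjectured to hold for every nonhomogeneous
metric \cite[Conjecture~4.2]{LZ}.  Loi and Caib\u ar proved this for surfaces
\cite{LC}, so part~(i) applies to every K\"ahler--Einstein del Pezzo surface
other than $\CP^2$ and $\CP^1\times\CP^1$.

\subsection{Mechanism and Prior Work}

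Following Calabi \cite{Calabi}, we polarize a real-analytic potential $\phi$
and regard $\cE=\ee^{\phi(x,\bar y)}$ as a holomorphic section near the
diagonal of $X\times\overline X$.  A projective approximation of degree $k$
is a global positive kernel $P$ close to $\cE^k$ on the diagonal.  To
construct one, we cut off $\cE^k$ and solve a $\bar\partial$-equation.

For the lower bound, take approximations $P,Q$ of degrees $k,l$ and integers
$a,b$ with $ak+bl=1$.  The meromorphic section $P^aQ^b$ has degree one and is
close to $\cE$ near the diagonal.  The relation $P^l\approx Q^k$ has degree
$kl$, which is too large for it to propagate away from the diagonal.  Its
logarithmic derivative
\begin{equation*}
 l\,Q\,\dd P-k\,P\,\dd Q\approx0
\end{equation*}
has degree only $k+l$, and it does propagate.  This allows us to truncate
$P^aQ^b$ to a bounded section that is almost holomorphic.  A weak limit
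extends $\cE$ to all of $X\times\overline X$, and we then show that the high
powers of this extension are positive.  When $\lambda\neq0$, the Einstein
equation produces the second approximation from the first.

The Bergman metrics in Tian's theorem converge at the rate $O(k^{-2})$
\cite{Ruan,Catlin,Zelditch}, which Donaldson improved to $O(k^{-\infty})$ by
changing the basis \cite{Donaldson}.  Theorem~\ref{thm:main}(i) is a K\"ahler
analogue of Bernstein's theorem on polynomial approximation.  Its upper bound
is the easier part of the paper.  It is closely related to the exponentially
accurate Bergman kernel expansions of Rouby, Sj\"ostrand and V\~u Ng\d{o}c
\cite{RSV} and of Deleporte \cite{Deleporte}, although our proof does not use
them.  Part~(ii) has no counterpart in Bernstein's theory, where
transcendental entire functions are approximated faster than exponentially.
The nearest classical result is Gonchar's theorem that rapid rational
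approximation forces single-valued continuation \cite{Gonchar}.  We know of
no earlier quantitative lower bound for $E_k$ on a general Calabi--Yau
manifold.

Two further ideas come from earlier work.  The positivity step is a reduction
to the stabilization theorem of Catlin and D'Angelo \cite{CD}.  The
single-degree bound for $\lambda=0$ is a quantitative form of Hulin's argument
\cite{Hulin}, which compares the Einstein volume form with the Euclidean
volume form in Bochner coordinates.

\subsection{Scope and Organization}

All manifolds are compact, and the constants depend on $(X,L,\omega)$.  We do
not address the local conjecture of \cite{LSZ} or the homogeneity conjecture
of \cite{LZ}.  For Ricci-flat metrics, a factor $\log k$ in the exponent
separates our upper and lower bounds in the exceptional degrees.

Section~\ref{sec:kernel} proves the two-degree obstruction.
Section~\ref{sec:rate} constructs the approximations and proves
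Theorem~\ref{thm:main}.  Section~\ref{sec:einstein} treats Einstein metrics,
Section~\ref{sec:models} gives two explicit examples, and
Section~\ref{sec:directions} states the remaining questions.

\section{Calabi's Kernel and a Two-Degree Obstruction}
\label{sec:kernel}

We first translate the problem into one about holomorphic sections on
$X\times\overline X$.  The letters $c,C$ denote positive constants that are
independent of the degrees and may change from line to line.

\subsection{Kernels and Metrics}

A \emph{line bundle of degree $k$}, for real $k>0$, is a Hermitian holomorphic
line bundle $A\to X$ with curvature form $k\omega$.  If $\omega=\ddb\phi$ on
a coordinate ball, then $A$ has a holomorphic frame $e$ there with
$|e|^2=\ee^{-k\phi}$.  We always use such frames, and we give $L$ a metric of
degree one.

Let $Z=X\times\overline X$, with product K\"ahler form $\Theta$ and diagonal
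$\Delta$.  A \emph{kernel} is an element of
\begin{equation*}
 \cP(A)=H^0(Z,A\boxtimes\overline A)=H^0(X,A)\otimes\overline{H^0(X,A)}.
\end{equation*}
If $P$ has local coefficient $p(x,\bar y)$, its pointwise norm and its
diagonal function are
\begin{equation*}
 |P|=|p(x,\bar y)|\,\ee^{-k(\phi(x)+\phi(y))/2},\qquad
 P^\Delta(x)=p(x,\bar x)\,\ee^{-k\phi(x)}.
\end{equation*}
The function $P^\Delta$ determines $P$, and $P$ is Hermitian exactly when
$P^\Delta$ is real.  We call $P$ \emph{positive} if
$P=\sum_js_j\otimes\bar s_j$ for some sections $s_j$.  Products of positive
kernels are positive.  When $P^\Delta>0$, put
\begin{equation*}
 \omega_P=\omega+k^{-1}\ddb\log P^\Delta.
\end{equation*}
For positive $P$ this is $k^{-1}f^*\FS$, where $f=[s_0:\dots:s_N]$.  Since
$\omega_{P^j}=\omega_P$, we have $E_{jk}\leq E_k$.

\begin{lemma}[From Metrics to Kernels]
\label{lem:normalize}
If $E_k<\varepsilon$, there is a positive $P\in\cP(L^k)$ with
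\begin{equation*}
 \|\omega_P-\omega\|_{C^0}\leq\varepsilon,\qquad
 1-Ck\varepsilon\leq P^\Delta\leq1,\qquad |P|\leq1.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $P$ satisfying the first inequality and scale it so that
$\max P^\Delta=1$.  The Laplacian of $\log P^\Delta$ is bounded by
$Ck\varepsilon$, so Green's formula bounds the oscillation of $\log P^\Delta$
by $Ck\varepsilon$.  The last inequality follows from Cauchy--Schwarz.
\end{proof}

If $\omega$ is real analytic, the potentials have polarizations
$\phi(x,\bar y)$.  The local coefficients $\ee^{k\phi(x,\bar y)}$ then define
a nowhere-zero holomorphic section $\cE_A$ of $A\boxtimes\overline A$ on a
neighbourhood of $\Delta$ that does not depend on $A$.  We call it
\emph{Calabi's kernel}.  It is multiplicative in $A$, and
\begin{equation*}
 \cE_A^\Delta=1,\qquad |\cE_A|^2=\ee^{-kD},\qquad
 D(x,y)=\phi(x)+\phi(y)-2\operatorname{Re}\phi(x,\bar y).
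\end{equation*}
Near $\Delta$ the diastasis $D$ is comparable to $\dist(x,y)^2$.

\subsection{Propagation From the Diagonal}

Near each of its points, $\Delta$ is the set of real points in holomorphic
coordinates $z\in\C^{2n}$ on $Z$.  We use the following form of the
two-constants theorem.  Let $v$ be plurisubharmonic on the polydisc of radius
$r$ about $0$, with $v\leq b$ everywhere and $v\leq a\leq b$ at the real
points.  Then
\begin{equation}\label{eq:two-constants}
 v(z)\leq a+C(b-a)|z|/r\qquad(|z|\leq r/2).
\end{equation}
Indeed, in a half-disc of radius $r$ the harmonic measure of the semicircle
at $z_j$ is at most $C|z_j|/r$, and one applies this in each variable in turn.

The next lemma is a standard estimate of Bernstein--Walsh type; compare
\cite{GZ}.  It holds for smooth $\omega$.

\begin{lemma}[Growth Away From the Diagonal]
\label{lem:growth}
Let $u\not\equiv-\infty$ be quasi-plurisubharmonic on $Z$, with
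$\ddb u\geq-m\Theta$ and $m>0$.  Then
\begin{equation*}
 \|\dd u\|_{L^1(Z)}\leq Cm,\qquad
 u(x,y)\leq\sup_\Delta u+Cm\dist(x,y)^{1/2}.
\end{equation*}
In particular, every kernel $P$ of degree $k$ satisfies
\begin{equation}\label{eq:growth}
 |P|(x,y)\leq\exp\bigl(Ck\dist(x,y)^{1/2}\bigr)\sup_X|P^\Delta|.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $m=1$ and $\sup_Zu=0$.  The Laplacian of $u$ is a measure
that is bounded below and has integral zero, so its total variation is
bounded.  Green's formula gives $\|u\|_{L^1}+\|\dd u\|_{L^1}\leq C$.

Suppose that $u\leq-T$ on $\Delta$, with $T\geq0$.  At any point of $\Delta$
choose coordinates as above and a potential $\Phi$ of $\Theta$ with
$|\Phi|\leq C|z|^2$.  Applying \eqref{eq:two-constants} to $u+\Phi$ gives
\begin{equation*}
 u(z)\leq-T+Cr^2+CT|z|/r\qquad(|z|\leq r/2,\ r\leq r_0).
\end{equation*}
With $r=r_0$ we get $u\leq-T/2+C$ on a ball of fixed size, so the $L^1$ bound
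forces $T\leq C$.  Now take $T=-\sup_\Delta u$.  The bound $T\leq C$ proves
the second estimate away from $\Delta$, and the choice $r=|z|^{1/2}$ proves
it near $\Delta$.  For \eqref{eq:growth}, take $u=\log|P|$.
\end{proof}

\begin{lemma}[Comparison With Calabi's Kernel]
\label{lem:comparison}
Let $\omega$ be real analytic.  There is a neighbourhood $V$ of $\Delta$, on
which $D$ is bounded, with the following property.  If $A$ has degree
$k\geq1$ and $P\in\cP(A)$ satisfies $|P^\Delta-1|\leq\varepsilon\leq1$, then
\begin{equation*}
 \|P/\cE_A-1\|_{C^2(V)}\leq\ee^{Ck}\varepsilon^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, the holomorphic function $\alpha=P/\cE_A-1$ is bounded
by $\ee^{Ck}$ on a fixed neighbourhood of $\Delta$.  It is bounded by
$\varepsilon$ on $\Delta$.  Applying \eqref{eq:two-constants} to
$\log|\alpha|$ gives $|\alpha|\leq\ee^{Ck}\varepsilon^{1/2}$ on a smaller
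fixed neighbourhood.  Shrink it once more and use Cauchy's estimates.
\end{proof}

\subsection{The Two-Degree Obstruction}

The following proposition is the source of the exponential lower bounds.  It
does not require the kernels to be positive.

\begin{proposition}[Two-Degree Obstruction]
\label{prop:two-degree}
Let $\omega$ be real analytic, and let $\Lambda$ be a line bundle of degree
$\kappa>0$.  Suppose that for every integer $\nu\geq1$ there are line bundles
$A,B$ of degrees $k,l\geq1$, integers $a,b$, a number
$m\geq\max\{k,l,|a|,|b|\}$, and kernels $P\in\cP(A)$, $Q\in\cP(B)$, all
depending on $\nu$, such that $A^a\otimes B^b\simeq\Lambda$ as Hermitian
holomorphic bundles and
\begin{equation*}
 |P^\Delta-1|\leq\ee^{-\nu m},\qquad |Q^\Delta-1|\leq\ee^{-\nu m}.
\end{equation*}
Then there is $K\in\cP(\Lambda)$ with $K^\Delta=1$.
\end{proposition}

\begin{proof}
All constants below are independent of $\nu$, and we absorb powers of $m$
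into $\ee^{Cm}$.  By Lemma~\ref{lem:comparison}, on $V$ we have
\begin{equation}\label{eq:alpha-beta}
 P=(1+\alpha)\cE_A,\qquad Q=(1+\beta)\cE_B,\qquad
 \|\alpha\|_{C^2}+\|\beta\|_{C^2}\leq\ee^{(C-\nu/2)m}.
\end{equation}
Using the Chern connections, define on all of $Z$
\begin{equation*}
 W=l\,Q\,\nabla P-k\,P\,\nabla Q.
\end{equation*}
In our frames the connection forms cancel, and the local expression of $W$
is $l\,q\,\dd p-k\,p\,\dd q$.  Thus $W$ is a holomorphic one-form with values
in a line bundle of curvature $(k+l)\Theta$.  Consequently
$\ddb\log|W|\geq-Cm\Theta$, unless $W=0$.  On $V$,
\begin{equation*}
 W=\cE_A\cE_B\bigl(l(1+\beta)\,\dd\alpha-k(1+\alpha)\,\dd\beta\bigr).
\end{equation*}
By \eqref{eq:alpha-beta} and Lemma~\ref{lem:growth},
\begin{equation}\label{eq:wronskian}
 |W|\leq\ee^{(C-\nu/2)m}\qquad\text{on }Z.
\end{equation}

On the set $\{PQ\neq0\}$ put
\begin{equation*}
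 G=P^aQ^b,\qquad w=\frac1m\log|PQ|,\qquad
 \psi=b\Bigl(\log|Q|-\frac lk\log|P|\Bigr).
\end{equation*}
There $G$ is a holomorphic section of the fixed bundle
$\Lambda\boxtimes\overline\Lambda$.  Since $ak+bl=\kappa$,
\begin{equation}\label{eq:G}
 \log|G|=\frac\kappa k\log|P|+\psi,\qquad
 \dd\psi=-\frac bk\operatorname{Re}\frac{W}{PQ}.
\end{equation}
Fix a smooth $\theta:\mathbb R\to[0,1]$ supported in $[-1,1]$ and equal to
one on $[-\frac12,\frac12]$, and set
\begin{equation*}
 v=\theta(4w/\nu)\,\theta(\psi).
\end{equation*}
This function vanishes near $\{PQ=0\}$, so $v$ and $vG$ extend smoothly by
zero to $Z$.  We check three properties of $vG$ as $\nu\to\infty$.

First, $|G|\leq C$ on the support of $v$.  This follows from \eqref{eq:G},
because $|\psi|\leq1$ there and $|P|\leq2\ee^{Ck}$ by \eqref{eq:growth}.

Second, $\bar\partial(vG)\to0$ in $L^1$.  On the set $\{w\geq-\nu/4\}$,
equations \eqref{eq:wronskian} and \eqref{eq:G} give
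$|\dd\psi|\leq\ee^{(C-\nu/4)m}$.  Also $\ddb w\geq-\Theta$, so
$\|\dd w\|_{L^1}\leq C$ by Lemma~\ref{lem:growth}.  Therefore
\begin{equation*}
 \|\bar\partial(vG)\|_{L^1}\leq C\|\dd v\|_{L^1}
 \leq C/\nu+C\ee^{(C-\nu/4)m}\longrightarrow0.
\end{equation*}

Third, $vG\to\cE_\Lambda$ uniformly on $V$.  By \eqref{eq:alpha-beta}, the
function $w$ is bounded on $V$ for large $\nu$, and
$\psi=b(\log|1+\beta|-\frac lk\log|1+\alpha|)$ tends uniformly to zero there.
Hence $v=1$ on $V$ for large $\nu$, while
$G=(1+\alpha)^a(1+\beta)^b\cE_\Lambda\to\cE_\Lambda$.

By the first property, a subsequence of the sections $vG$ has a weak-$*$
limit $K$ in $L^\infty$.  By the second, $\bar\partial K=0$ in the sense of
distributions, so $K$ is holomorphic on $Z$.  By the third, $K=\cE_\Lambda$
on $V$.
\end{proof}

\section{The Optimal Rate of Approximation}
\label{sec:rate}

We construct exponentially accurate positive kernels, and then show that the
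kernel produced by Proposition~\ref{prop:two-degree} has positive powers.
Until Subsection~\ref{sec:completion}, the form $\omega$ is real analytic.

\subsection{Exponential Approximation}

Write $\cE=\cE_L$.  Fix a symmetric smooth function $\chi:Z\to[0,1]$ that
equals one near $\Delta$ and is supported in a sufficiently small
neighbourhood of $\Delta$.  We integrate with $\dd V=\omega^n/(2^nn!)$.

\begin{lemma}[Positivity Near Calabi's Kernel]
\label{lem:positive}
Let $P_k\in\cP(L^k)$ be Hermitian kernels with
$\|P_k-\chi\cE^k\|_{L^2(Z)}=o(k^{-n})$.  For large $k$ there is a basis
$(s_j)$ of $H^0(X,L^k)$ such that $P_k=\sum_js_j\otimes\bar s_j$.
\end{lemma}

\begin{proof}
Let $T_k$ be the integral operator on $L^2(X,L^k)$ with kernel $\chi\cE^k$.
Fix $x\in X$ and use $\phi=D(x,\cdot)$ as the potential, so that
$\phi(x,\bar y)=0$.  Choose coordinates $z$ centred at $x$ in which
$\phi=|z|^2+O(|z|^3)$.  For a small $r>0$, independent of $x$, we have
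$|\phi-|z|^2|\leq|z|^2/8$ on $\{|z|<r\}$, and we may assume that
$\chi(x,\cdot)$ is supported in this ball.  A section $s\in H^0(X,L^k)$,
identified with its local coefficient, satisfies
\begin{equation*}
 (T_ks)(x)=\int_{|z|<r}s(z)\,\ee^{-k\phi(z)}\rho(z)\,\dd\mathcal L(z),
 \qquad \rho=1+O(|z|),
\end{equation*}
where $\mathcal L$ is Lebesgue measure.  By the mean value property,
\begin{equation*}
 \int_{|z|<r}s(z)\,\ee^{-k|z|^2}\dd\mathcal L(z)=\mu_k\,s(x),\qquad
 \mu_k=\int_{|z|<r}\ee^{-k|z|^2}\dd\mathcal L\sim(\pi/k)^n.
\end{equation*}
On the ball we have, uniformly in $x$,
\begin{equation*}
 \bigl|\ee^{-k\phi}\rho-\ee^{-k|z|^2}\bigr|\,\ee^{k\phi/2}
 \leq C(|z|+k|z|^3)\,\ee^{-5k|z|^2/16}
 \leq Ck^{-1/2}\ee^{-k|z|^2/4}.
\end{equation*}
In terms of pointwise Hermitian norms, this gives
\begin{equation*}
 |T_ks-\mu_ks|(x)\leq Ck^{-1/2}\int_X\ee^{-ck\dist(x,y)^2}|s|(y)\,\dd V(y).
\end{equation*}
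Schur's test yields $\|T_ks-\mu_ks\|_{L^2}\leq Ck^{-n-1/2}\|s\|_{L^2}$.  The
operator with kernel $P_k$ differs from $T_k$ by $o(k^{-n})$ in the
Hilbert--Schmidt norm.  It is therefore positive definite on $H^0(X,L^k)$
for large $k$, and diagonalizing it gives the basis.
\end{proof}

\begin{proposition}[Exponentially Accurate Embeddings]
\label{prop:upper}
There is $c>0$ such that, for large $k$, some basis $(s_j)$ of $H^0(X,L^k)$
satisfies
\begin{equation*}
 \Bigl\|\sum_j|s_j|^2-1\Bigr\|_{C^r}\leq C_r\ee^{-ck}
 \qquad\text{for every }r.
\end{equation*}
\end{proposition}

\begin{proof}
The diastasis has a positive lower bound on the support of $\dd\chi$.  Hence
$\bar\partial(\chi\cE^k)=O(\ee^{-2ck})$ for some $c>0$.  The bundle
$L\boxtimes\overline L$ is positive on $Z$.  For large $k$, H\"ormander's
$L^2$ estimate \cite{Demailly} therefore gives a section $u_k$ with
\begin{equation*}
 \bar\partial u_k=\bar\partial(\chi\cE^k),\qquad
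 \|u_k\|_{L^2(Z)}\leq C\ee^{-2ck}.
\end{equation*}
Put $P_k=\chi\cE^k-u_k\in\cP(L^k)$.  Since $\chi\cE^k$ is Hermitian, we may
replace $P_k$ and $u_k$ by their Hermitian parts.  Lemma~\ref{lem:positive}
then writes $P_k=\sum_js_j\otimes\bar s_j$.  The section $u_k$ is holomorphic
on a fixed neighbourhood of $\Delta$.  On balls of radius comparable to $1/k$
the weight $\ee^{-k\phi}$ varies by a bounded factor, so Cauchy's estimates
give $\|P_k^\Delta-1\|_{C^r}\leq C_rk^{2n+r}\ee^{-2ck}$.
\end{proof}

Lemma~\ref{lem:positive} also contains the case of the Catlin--D'Angelo
theorem that we need.

\begin{corollary}[Catlin--D'Angelo \cite{CD}]
\label{cor:cd}
Let $K\in\cP(L)$ satisfy $K^\Delta=1$, and suppose that $|K|<1$ off the
diagonal.  Then $K^k$ is positive for all large $k$.
\end{corollary}

\begin{proof}
We have $K=\cE$ near $\Delta$, so $K^k-\chi\cE^k$ is exponentially small
on $Z$.
\end{proof}

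\subsection{Positivity of Powers}

The strict inequality in Corollary~\ref{cor:cd} fails for metrics induced by
noninjective immersions.  We therefore pass to the image of $X$, which may be
singular, and extend the kernel to the ambient projective space.

\begin{proposition}[From Approximate to Exact Positivity]
\label{prop:powers}
Let $\Lambda$ be a line bundle of positive degree, and let $K\in\cP(\Lambda)$
satisfy $K^\Delta=1$.  Suppose that for every $\nu\geq1$ there are an integer
$k_\nu\geq1$ and a positive $P_\nu\in\cP(\Lambda^{k_\nu})$ with
$|P_\nu^\Delta-1|\leq\ee^{-\nu k_\nu}$.  Then $K^k$ is positive for all
large $k$.
\end{proposition}

\begin{proof}
Write $K=\sum_{j=0}^N\pm s_j\otimes\bar s_j$ with linearly independent
sections $s_j$.  Let $\langle\cdot,\cdot\rangle$ be the nondegenerate
Hermitian form on $\C^{N+1}$ with the same signs.  The $s_j$ have no common
zero and $\Lambda$ is ample, so $s=(s_0,\dots,s_N)$ defines a finite map $f$
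onto a reduced subvariety $Y\subset\CP^N$.  Let $S$ be the set of vectors $p$
over $Y$ with $\langle p,p\rangle=1$.  Since $K^\Delta=1$, this is the set of
values of $s$ on unit vectors of $\Lambda^*$.  For each $p\in S$ choose such
a unit vector, and let $\ev_p$ be evaluation of sections on it.

A kernel $P$ defines a sesquilinear form
$P(\ell,\ell')=(\ell\otimes\bar\ell')(P)$ on linear functionals.  For
example, $K^k(\ev_p,\ev_q)=\langle p,q\rangle^k$.

\emph{Step 1: a Cauchy--Schwarz inequality.}
Write $k=k_\nu$.  Let $\ell_\nu$ be functionals on $H^0(X,\Lambda^k)$ with
\begin{equation}\label{eq:functional}
 |\ell_\nu(\sigma)|\leq\ee^{Ck}\sup_X|\sigma|,\qquad
 K^k(\ell_\nu,\ell_\nu)\leq0.
\end{equation}
By \eqref{eq:growth}, $|K^k-P_\nu|\leq\ee^{(C-\nu)k}$ on $Z$.  Hence
$P_\nu(\ell_\nu,\ell_\nu)\leq\ee^{(C-\nu)k}$.  Apply Cauchy--Schwarz to the
positive kernel $P_\nu$ and compare again with $K^k$.  This gives
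\begin{equation}\label{eq:cs}
 |K^k(\ell_\nu,\ev_q)|\leq\ee^{(C-\nu/2)k}\qquad(q\in S).
\end{equation}

\emph{Step 2: secants.}
We claim that $|\langle p,p'\rangle|<1$ when $p,p'\in S$ lie over distinct
points.  Otherwise we may rotate $p'$ so that $\langle p,p'\rangle\geq1$.
Then $\ell_\nu=\ev_p-\ev_{p'}$ satisfies \eqref{eq:functional}, and
\eqref{eq:cs} gives
\begin{equation*}
 \bigl||\langle p,q\rangle|-|\langle p',q\rangle|\bigr|^k
 \leq\bigl|\langle p,q\rangle^k-\langle p',q\rangle^k\bigr|
 \leq\ee^{(C-\nu/2)k}.
\end{equation*}
Letting $\nu\to\infty$, we see that the holomorphic sections
$\langle s,p\rangle$ and $\langle s,p'\rangle$ have the same norm everywhere.
They are therefore proportional, and so are $p$ and $p'$.  This proves the
claim.

\emph{Step 3: tangents.}
Let $p\in S$, and let $v\neq0$, with $\langle v,p\rangle=0$, represent a
Zariski tangent vector to $Y$ at $[p]$.  We claim that
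$\langle v,v\rangle>0$.  The derivative $\partial_v$ is a functional on
$\cO_{Y,[p]}$ that vanishes on the square of the maximal ideal $\mathfrak m$.
This ring injects into the finite module $\mathcal B=(f_*\cO_X)_{[p]}$.  By
the Artin--Rees lemma,
$\mathfrak m^r\mathcal B\cap\cO_{Y,[p]}\subset\mathfrak m^2$ for some $r$.
Hence $\partial_v$ extends to a functional $\tau$ on $\mathcal B$ that
vanishes on $\mathfrak m^r\mathcal B$.  Such a functional is a finite
combination of derivatives at the points of $f^{-1}([p])$.  The section
$\langle s,p\rangle$ does not vanish at these points, so we may put
\begin{equation*}
 \ell_\nu(\sigma)=\tau\bigl(\sigma/\langle s,p\rangle^k\bigr).
\end{equation*}
Cauchy's estimates give the first condition in \eqref{eq:functional}.
Differentiating along the line $p+tv$ gives
\begin{equation*}
 K^k(\ell_\nu,\ell_\nu)=k\langle v,v\rangle,\qquad
 K^k(\ell_\nu,\ev_q)=k\langle v,q\rangle\langle p,q\rangle^{k-1}.
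\end{equation*}
If $\langle v,v\rangle\leq0$, then \eqref{eq:cs} forces
$\langle v,q\rangle\langle p,q\rangle=0$ for all $q\in S$.  The product of
the nonzero sections $\langle s,v\rangle$ and $\langle s,p\rangle$ would
vanish identically, which is impossible.

\emph{Step 4: extension to projective space.}
Let $\mathcal I$ be the ideal sheaf of $Y$, and take $m\geq1$ so large that
$\mathcal I(m-1)$ is globally generated.  Let $(g_i)$ be a basis of
$H^0(\CP^N,\mathcal I(m))$.  Consider the following kernels for $\cO(m)$ on
$\CP^N$:
\begin{equation*}
 H(z,\bar w)=\langle z,w\rangle^m,\qquad
 R(z,\bar w)=\sum_ig_i(z)\overline{g_i(w)}.
\end{equation*}
Let $\Sigma$ be the set of functionals of norm one on $H^0(\CP^N,\cO(m))$
that factor through restriction to a subscheme $\xi\subset\CP^N$ of length
two.  It is compact, being the image of a sphere bundle over the Hilbert
scheme of such subschemes.

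Suppose that $\ell\in\Sigma$ and $R(\ell,\ell)=0$.  Linear forms surject onto
$H^0(\cO_\xi(1))$, so the $g_i$ span $H^0(\mathcal I\cO_\xi(m))$.  Hence
$\ell$ factors through the scheme $\xi\cap Y$.  This is one point, two
points, or a point with a Zariski tangent direction.  The corresponding Gram
matrices of $H$ are
\begin{equation*}
 (1),\qquad
 \begin{pmatrix}1&\langle p,p'\rangle^m\\
 \langle p',p\rangle^m&1\end{pmatrix},\qquad
 \begin{pmatrix}1&0\\0&m\langle v,v\rangle\end{pmatrix}.
\end{equation*}
They are positive definite by Steps~2 and~3, so $H(\ell,\ell)>0$.  Since
$R(\ell,\ell)\geq0$ on $\Sigma$, compactness gives $t>0$ such that
$\widetilde K=H+tR$ satisfies $\widetilde K(\ell,\ell)>0$ for all
$\ell\in\Sigma$.

In particular $\widetilde K(z,\bar z)>0$ for $z\neq0$.  Positivity on the
nonreduced subschemes says that $\ddb\log\widetilde K(z,\bar z)$ is a
K\"ahler form on $\CP^N$.  Positivity on the reduced ones says that
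$|\widetilde K(z,\bar w)|^2<\widetilde K(z,\bar z)\widetilde K(w,\bar w)$ for
$[z]\neq[w]$.  Thus Corollary~\ref{cor:cd} applies to $\cO(m)\to\CP^N$ with
the metric $1/\widetilde K(z,\bar z)$, and $\widetilde K^j$ is positive for
all large $j$.  So is its pullback $K^{mj}$.  The same holds with $m+1$ in
place of $m$.  The exponents $k$ for which $K^k$ is positive form a
semigroup, which therefore contains all large integers.
\end{proof}

\subsection{Completion of the Proof}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\omega$ is real analytic, Proposition~\ref{prop:upper} gives the
embeddings and the upper bound in~(i).

Conversely, let $\omega$ be smooth and suppose that $E_k$ decays
exponentially.  By Lemma~\ref{lem:normalize}, there are $c>0$ and kernels
$P_k\in\cP(L^k)$ with $|P_k^\Delta-1|\leq\ee^{-ck}$ for large $k$.  The
diagonal function of $P_{2k}-P_k^2$ is bounded by $4\ee^{-ck}$.  By
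\eqref{eq:growth}, on a neighbourhood $U$ of $\Delta$ independent of $k$,
\begin{equation*}
 |P_{2k}-P_k^2|\leq4\ee^{-3ck/4}.
\end{equation*}
Put $u_k=k^{-1}\log|P_k|$.  If $k$ is large and $u_k>-c/4$ on $U$, this
inequality gives $|u_{2k}-u_k|\leq4\ee^{-ck/4}$ on $U$.  Choose $k_0$ so
large that these bounds, summed over $k=2^jk_0$, total less than $c/8$, and
that $u_{k_0}>-c/8$ on $\Delta$.  Shrink $U$ so that $u_{k_0}>-c/8$ on $U$.
By induction, the functions $u_{2^jk_0}$ stay above $-c/4$ and converge
uniformly on $U$.  Their limit $u$ vanishes on $\Delta$.  Along this sequence
the local functions
\begin{equation*}
 u_k+\tfrac12\bigl(\phi(x)+\phi(y)\bigr)=k^{-1}\log|p_k(x,\bar y)|
\end{equation*}
are pluriharmonic.  Their limit is pluriharmonic, hence real analytic, and
its restriction to $\Delta$ is $\phi$.  This proves~(i).

For~(ii), suppose that \eqref{eq:coprime} fails for every $C$.  By
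Lemma~\ref{lem:normalize}, for every $\nu$ there are coprime $k,l$ and
positive kernels $P\in\cP(L^k)$, $Q\in\cP(L^l)$ whose diagonal functions
differ from one by at most $\ee^{-\nu m}$, where $m=\max\{k,l\}$.  Choose
integers $a,b$ with $ak+bl=1$ and $|a|,|b|\leq m$.
Proposition~\ref{prop:two-degree} gives $K\in\cP(L)$ with $K^\Delta=1$.  By
Proposition~\ref{prop:powers}, for every large $k$ the kernel $K^k$ is
positive.  The associated map $f$ has degree $k$ and satisfies
$f^*\FS=k\omega$, so it is an immersion.

Finally, if $E_k^{1/k}\to0$, then $\omega$ is real analytic by~(i), and
\eqref{eq:coprime} fails for $l=k+1$.  The last assertion follows from~(ii).
\end{proof}

\section{K\"ahler--Einstein Metrics}
\label{sec:einstein}

Assume now that $\Ric(\omega)=\lambda\omega$.  Such a metric is real analytic
in holomorphic coordinates \cite{DK}, so Theorem~\ref{thm:main} gives the
upper bound in Theorem~\ref{thm:ke}.  For the lower bounds we polarize the
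Monge--Amp\`ere operator.

Give $K_X$ the metric induced by $\omega$, whose curvature is
$-\lambda\omega$.  For $P\in\cP(A)$ of degree $k$, the local coefficients
\begin{equation*}
 k^{-n}\det\begin{pmatrix}p&\partial_{\bar y_j}p\\
 \partial_{x_i}p&\partial_{x_i}\partial_{\bar y_j}p\end{pmatrix}
 =p^{n+1}\det\bigl(k^{-1}\partial_{x_i}\partial_{\bar y_j}\log p\bigr),
\end{equation*}
taken with respect to the coordinate frames of $K_X$, define a kernel
$J(P)\in\cP(A^{n+1}\otimes K_X)$.  If $P^\Delta>0$, then
\begin{equation}\label{eq:J-diagonal}
 J(P)^\Delta=(P^\Delta)^{n+1}\,\omega_P^n/\omega^n.
\end{equation}
Fix $y_0\in X$, together with coordinates and a frame near $y_0$.  The
functions $\zeta_j(x)=k^{-1}\partial_{\bar y_j}\log p(x,\bar y_0)$ are
meromorphic on all of $X$, and
\begin{equation}\label{eq:J-exact}
 \frac{J(P)}{P^{n+1}}(\cdot,y_0)
 =(\dd\zeta_1\wedge\dots\wedge\dd\zeta_n)\otimes
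 (\dd\bar y_1\wedge\dots\wedge\dd\bar y_n).
\end{equation}
We abbreviate the first factor on the right to $\dd\zeta$.

\subsection{Nonzero Einstein Constant}

The kernels $P^{n+1}$ and $J(P)$ have degrees differing by $\lambda$.  A
single approximation therefore supplies the pair required by
Proposition~\ref{prop:two-degree}.

\begin{proof}[Proof of Theorem~\ref{thm:ke}\textup{(i)}]
Suppose that the bound fails.  Then for every $M$ there is a $k$ with
$E_k<\ee^{-Mk}$.  Put $\Lambda=K_X$ if $\lambda<0$, and $\Lambda=K_X^{-1}$ if
$\lambda>0$.  In the second case $X$ is Fano, hence simply connected.  Then
$\lambda=r/r'$ and $L^r\simeq\Lambda^{r'}$ isometrically, for some positive
integers $r,r'$.  Since $E_{rk}\leq E_k$, in this case we may assume that $r$
divides $k$.  In both cases $(n+1)k-\lambda\geq1$.

Take $P$ from Lemma~\ref{lem:normalize}.  By \eqref{eq:J-diagonal}, the
diagonal functions of
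\begin{equation*}
 P^{n+1}\in\cP(L^{(n+1)k}),\qquad J(P)\in\cP(L^{(n+1)k}\otimes K_X)
\end{equation*}
differ from one by at most $Ck\ee^{-Mk}$.  Since $M$ is arbitrary,
Proposition~\ref{prop:two-degree} applies with $(a,b)=\pm(-1,1)$ and
$m=(n+1)k+|\lambda|$.  It gives $K\in\cP(\Lambda)$ with $K^\Delta=1$.

If $\lambda>0$, the positive kernels $P$ belong to $\cP(\Lambda^{r'k/r})$.
Proposition~\ref{prop:powers} then shows that a multiple of $\omega$ is
projectively induced, contrary to the hypothesis.

If $\lambda<0$, we conclude as in \cite{Hulin}.  The kernels $J(K)$ and
$K^{n+2}$ in $\cP(K_X^{n+2})$ have the same diagonal function, so they are
equal.  By \eqref{eq:J-exact}, applied to $K$, the form $\dd\zeta$ is the
nonzero holomorphic $n$-form $K(\cdot,y_0)$.  It therefore has finite $L^2$
norm.  But $\zeta:X\dashrightarrow\C^n$ is a dominant rational map, so its
image has infinite Euclidean volume.  This is a contradiction.
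\end{proof}

\subsection{Ricci-Flat Metrics}

When $\lambda=0$ the two degrees coincide.  We use instead that $\dd\zeta$ is
close to the holomorphic volume form outside a set of very small volume.

\begin{proof}[Proof of Theorem~\ref{thm:ke}\textup{(ii)}]
Passing to a finite \'etale cover does not increase $E_k$.  For the first
assertion we may therefore assume that $K_X$ is trivial \cite{Beauville}.
Let $\Omega$ be a holomorphic $n$-form with $|\Omega|=1$.  Let $k\geq2$ and
$E_k<\varepsilon$, and take $P$ from Lemma~\ref{lem:normalize}.  We may
assume that $\varepsilon\leq1$ and $P^\Delta\geq\frac12$, since otherwise
$\varepsilon\geq c/k$.

Choose the data at $y_0$ so that $\phi(y_0)=0$ and
$\Omega(y_0)=\dd y_1\wedge\dots\wedge\dd y_n$.  Then $\zeta_j=s_j/s_0$, where
$s_0$ and $s_j$ are the sections of $L^k$ with coefficients
$p(\cdot,\bar y_0)$ and $k^{-1}\partial_{\bar y_j}p(\cdot,\bar y_0)$.  By
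\eqref{eq:J-diagonal}, the kernel $J(P)-P^{n+1}\Omega\otimes\overline\Omega$
has diagonal function $O(\varepsilon)$.  Thus \eqref{eq:growth} and
\eqref{eq:J-exact} give
\begin{equation}\label{eq:almost-exact}
 |\dd\zeta-\Omega|\leq\varepsilon\,\ee^{Ck}|s_0|^{-n-1}
 \qquad\text{on }X^\circ=\{s_0\neq0\}.
\end{equation}
Since $|P|\leq1$, Cauchy's estimates at scale $1/k$ give $|s_j|\leq C$ and
$|\nabla s_0|\leq Ck$.  Also $|s_0|(y_0)\geq\frac12$.  Hence there is a ball
$B$ about $y_0$ such that
\begin{equation}\label{eq:small-ball}
 \Vol(B)\geq ck^{-2n},\qquad
 |s_0|\geq\tfrac14\quad\text{and}\quad|\zeta|\leq C_1\quad\text{on }B.
\end{equation}

The function $u=k^{-1}\log|s_0|^2$ satisfies $\ddb u\geq-\omega$, with
equality on $X^\circ$, and $|\sup u|\leq C$.  For such functions there is a
uniform bound $\int_X\ee^{-\alpha u}\,\dd V\leq C$ with $\alpha>0$
\cite[Proposition~2.1]{Tian87}.  Therefore
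\begin{equation}\label{eq:sublevel}
 \Vol\{u\leq-M\}\leq C\ee^{-\alpha M}.
\end{equation}
Fix a smooth $\theta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,-1]$ and
equals one on $[0,\infty)$.  For $M\geq2$, the function $\eta=\theta(u+M)$ has
compact support in $X^\circ$ and equals one on $B$.

We next bound the energy of $\eta$ against the closed positive form
$T=\zeta^*\FS^{n-1}$ on $X^\circ$.  The smooth semipositive forms
$k\omega+\ddb\log(\delta+\sum_{j=0}^n|s_j|^2)$ tend to $\zeta^*\FS$ on
$X^\circ$ as $\delta\downarrow0$.  Fatou's lemma gives
$\int_{X^\circ}\omega\wedge T\leq k^{n-1}\int_X\omega^n$.  Let $\Psi$ vanish
on $(-\infty,-1]$ and satisfy $\Psi''=(\theta')^2$, so that $\Psi'$ is
bounded.  Stokes' theorem, applied to $\ddb\Psi(u+M)\wedge T$, yields
\begin{equation}\label{eq:energy}
 \int_{X^\circ}i\partial\eta\wedge\bar\partial\eta\wedge T
 =\int_{X^\circ}\Psi'(u+M)\,\omega\wedge T\leq Ck^{n-1}.
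\end{equation}

Fix a smooth compactly supported $\gamma:\C^n\to[0,1]$ that equals one on
$\{|z|\leq C_1\}$.  Since $H^{0,n}(\CP^n)=0$, complex conjugation gives a
smooth $(n-1,0)$-form $\beta$ on $\CP^n$ with
$\partial\beta=\gamma\,\dd z_1\wedge\dots\wedge\dd z_n$.  By compactness,
$i^{(n-1)^2}\beta\wedge\bar\beta\leq C\FS^{n-1}$.  Apply Stokes' theorem to
$\eta\,\zeta^*\beta\wedge\overline\Omega$; the $\bar\partial$-terms vanish
for reasons of type.  Cauchy--Schwarz, \eqref{eq:sublevel} and
\eqref{eq:energy} then give
\begin{equation*}
 \Bigl|\int\eta\,\gamma(\zeta)\,\dd\zeta\wedge\overline\Omega\Bigr|
 =\Bigl|\int\partial\eta\wedge\zeta^*\beta\wedge\overline\Omega\Bigr|
 \leq Ck^{(n-1)/2}\ee^{-\alpha M/2}.
\end{equation*}
On the support of $\eta$ we have $|s_0|\geq\ee^{-(M+1)k/2}$.  Replace
$\dd\zeta$ by $\Omega$ on the left using \eqref{eq:almost-exact}, and apply
\eqref{eq:small-ball}.  The result is
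\begin{equation*}
 ck^{-2n}\leq Ck^{(n-1)/2}\ee^{-\alpha M/2}+\varepsilon\,\ee^{CMk}.
\end{equation*}
Take $M=C_2\log k$, with $C_2$ so large that the first term on the right is
at most half of the left side for all $k\geq2$.  Then
$\varepsilon\geq\ee^{-Ck\log k}$, which proves the first assertion.

In particular $E_k>0$ for every $k$.  Thus \eqref{eq:coprime} holds for each
of the polarized metrics $(X,L^d,d\omega)$ with $1\leq d\leq j$, whose errors
are the numbers $E_{dk}$.  If $k<l<k+j$, then $\gcd(k,l)\leq j$.  It follows
that $\max\{E_k,E_l\}\geq\ee^{-C_jk}\geq\ee^{-C_jl}$ for a constant $C_j$, so
at most one of the two degrees is exceptional.
\end{proof}

Numerical work usually measures the error in the volume form.  This does not
change the rate.

\begin{corollary}[The Headrick--Nassar Energy]
\label{cor:energy}
Let $\omega$ be Ricci-flat, and put
\begin{equation*}
 \sigma_k=\inf_P\int_X\bigl(\omega_P^n/\omega^n-1\bigr)^2\,\omega^n,
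\end{equation*}
where $P$ ranges over the positive kernels in $\cP(L^k)$ with $P^\Delta>0$.
The upper bound in Theorem~\ref{thm:ke} and both lower bounds in
part~\textup{(ii)} hold with $\sigma_k$ in place of $E_k$.
\end{corollary}

\begin{proof}
The upper bound is immediate.  Suppose that $P$ has energy $\sigma\leq1$.  By
Ko\l odziej's stability theorem \cite{Kolodziej}, normalized solutions of the
Monge--Amp\`ere equation with densities bounded in $L^2$ depend H\"older
continuously, in the uniform norm, on the density in $L^1$.  Hence the
oscillation of $k^{-1}\log P^\Delta$ is at most $C\sigma^\delta$ for some
$\delta>0$.  After scaling $P$, we have $|P^\Delta-1|\leq Ck\sigma^\delta$.
Either $Ck\sigma^\delta\geq\frac12$, or Lemma~\ref{lem:comparison} gives
$E_k\leq\ee^{Ck}\sigma^{\delta/2}$.  In both cases the lower bounds pass from
$E_k$ to $\sigma$, with larger constants.
\end{proof}

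\section{Explicit Models}
\label{sec:models}

For flat metrics the optimal exponent is determined by the shortest closed
geodesic.

\begin{example}[Abelian Varieties]
\label{ex:abelian}
Let $X=\C^n/\Gamma$ be polarized by $\omega=\ddb|z|^2$, and let $\ell$ be the
least Euclidean length of a nonzero vector of $\Gamma$.  Then
\begin{equation*}
 \lim_{k\to\infty}k^{-1}\log E_k=-\ell^2/2.
\end{equation*}
Indeed, the Bergman kernel $B_k$ of $L^k$ is the periodization of
$\ee^{kz\cdot\bar w}$, up to a constant factor.  With this normalization,
\begin{equation*}
 B_k^\Delta(z)=\sum_{\gamma\in\Gamma}c_{k,\gamma}\,\ee^{-k|\gamma|^2/2}\,
 \ee^{k(\gamma\cdot\bar z-z\cdot\bar\gamma)},\qquad
 |c_{k,\gamma}|=1,\quad c_{k,0}=1.
\end{equation*}
This gives $E_k\leq Ck\ee^{-k\ell^2/2}$ for large $k$.  Conversely, let
$E_k<\varepsilon$ and take $P$ from Lemma~\ref{lem:normalize}.  The unitary
theta group of $L^k$ covers translations of $X$ and acts irreducibly on
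$H^0(X,L^k)$ \cite{Mumford}.  By Schur's lemma, the average of $P$ over this
group is $tB_k$ for some $t>0$.  Hence $|tB_k^\Delta-1|\leq Ck\varepsilon$.
The Fourier coefficients at zero and at a shortest vector now give
$k\varepsilon\geq c\,\ee^{-k\ell^2/2}$.
\end{example}

Without the Einstein equation, there is no lower bound in single degrees.

\begin{example}[Liouville Weights]
\label{ex:liouville}
On $\CP^1$, with $L=\cO(1)$, take
\begin{equation*}
 \phi=a\log(1+|z|^2)+(1-a)\log(1+2|z|^2),
\end{equation*}
where $a\in(0,1)$ is irrational.  No positive power of Calabi's kernel
$(1+z\bar w)^a(1+2z\bar w)^{1-a}$ is a polynomial, so no multiple of the
metric is projectively induced.  The positive kernels
$(1+z\bar w)^j(1+2z\bar w)^{k-j}$ show that $E_k\leq C\min_j|a-j/k|$.  For a
suitable Liouville number $a$, the errors decay as fast as we please along a
subsequence.
\end{example}

\section{Further Directions}
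\label{sec:directions}

The first remaining question is whether Ricci-flat metrics satisfy
$E_k\geq\ee^{-Ck}$ in every degree.  The factor $\log k$ enters when the
volume estimate \eqref{eq:sublevel} is used to absorb the powers of $k$ in
\eqref{eq:small-ball} and \eqref{eq:energy}.  Example~\ref{ex:abelian} shows
that it is not needed for flat metrics.

The second is to compute the invariant $-\log\limsup_kE_k^{1/k}$.  It is
positive and finite for every polarized Calabi--Yau metric, and equals
$\ell^2/2$ on an abelian variety.  Our proofs bound it in terms of the
analytic continuation of the diastasis, but they do not identify its value
on a K3 surface or a quintic.

\begin{thebibliography}{RSV20}

\bibitem[Bea83]{Beauville}
A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe
de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[Cal53]{Calabi}
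E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math.
\textbf{58} (1953), 1--23.

\bibitem[Cat99]{Catlin}
D.~Catlin, \emph{The Bergman kernel and a theorem of Tian}, in Analysis and
Geometry in Several Complex Variables (Katata, 1997), Birkh\"auser, 1999,
1--23.

\bibitem[CD99]{CD}
D.~Catlin and J.~D'Angelo, \emph{An isometric imbedding theorem for
holomorphic bundles}, Math. Res. Lett. \textbf{6} (1999), 43--60.

\bibitem[Del21]{Deleporte}
A.~Deleporte, \emph{Toeplitz operators with analytic symbols}, J. Geom. Anal.
\textbf{31} (2021), 3915--3967.

\bibitem[Dem82]{Demailly}
J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$
d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e
k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982),
457--511.

\bibitem[DK81]{DK}
D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in Riemannian
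geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 249--260.

\bibitem[Don09]{Donaldson}
S.~K.~Donaldson, \emph{Some numerical results in complex differential
geometry}, Pure Appl. Math. Q. \textbf{5} (2009), 571--618.

\bibitem[Gon74]{Gonchar}
A.~A.~Gonchar, \emph{A local condition for the single-valuedness of analytic
functions of several variables}, Math. USSR-Sb. \textbf{22} (1974), 305--322.

\bibitem[GZ05]{GZ}
V.~Guedj and A.~Zeriahi, \emph{Intrinsic capacities on compact K\"ahler
manifolds}, J. Geom. Anal. \textbf{15} (2005), 607--639.

\bibitem[HN13]{HN}
M.~Headrick and A.~Nassar, \emph{Energy functionals for Calabi--Yau metrics},
Adv. Theor. Math. Phys. \textbf{17} (2013), 867--902.

\bibitem[Hua26]{Huang}
S.~Huang, \emph{Projective rigidity of $U(k)$-radial Ricci-flat K\"ahler
metrics}, arXiv preprint, 2026.

\bibitem[Hul00]{Hulin}
D.~Hulin, \emph{K\"ahler--Einstein metrics and projective embeddings},
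J. Geom. Anal. \textbf{10} (2000), 525--528.

\bibitem[Ko\l03]{Kolodziej}
S.~Ko\l odziej, \emph{The Monge--Amp\`ere equation on compact K\"ahler
manifolds}, Indiana Univ. Math. J. \textbf{52} (2003), 667--686.

\bibitem[LC26]{LC}
A.~Loi and M.~Caib\u ar, \emph{Projectively induced K\"ahler--Einstein
surfaces}, arXiv:2609.22832.

\bibitem[LSZ18]{LSZ}
A.~Loi, F.~Salis and F.~Zuddas, \emph{Two conjectures on Ricci-flat K\"ahler
metrics}, Math. Z. \textbf{290} (2018), 599--613.

\bibitem[LZ18]{LZ}
A.~Loi and M.~Zedda, \emph{K\"ahler Immersions of K\"ahler Manifolds into
Complex Space Forms}, Lecture Notes of the Unione Matematica Italiana 23,
Springer, 2018.

\bibitem[Mum66]{Mumford}
D.~Mumford, \emph{On the equations defining abelian varieties I}, Invent.
Math. \textbf{1} (1966), 287--354.

\bibitem[RSV20]{RSV}
O.~Rouby, J.~Sj\"ostrand and S.~V\~u Ng\d{o}c, \emph{Analytic Bergman
operators in the semiclassical limit}, Duke Math. J. \textbf{169} (2020),
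3033--3097.

\bibitem[Rua98]{Ruan}
W.-D.~Ruan, \emph{Canonical coordinates and Bergman metrics}, Comm. Anal.
Geom. \textbf{6} (1998), 589--631.

\bibitem[Tia87]{Tian87}
G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds
with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem[Tia90]{Tian90}
G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic
manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem[Zel98]{Zelditch}
S.~Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math.
Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}

\end{document}
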